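\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teor]{Remark}
\newtheorem{example}{Example}
\newcommand{\GF}{{\rm GF}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bh}{{\bf h}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Av}{\mathop{\rm Av}}

\begin{document}
\title{Nonstandard linear recurring sequence subgroups with arbitrary
characteristic polynomial and embeddings of cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiplicative group $K$ of finite order $n$ in a field is a {\em nonstandard
$f$-subgroup\/} if it can be listed by a linear recurring sequence with
characteristic polynomial $f$ that is not a geometric progression. These groups
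have been classified when $f$ is irreducible over a finite field. We treat
arbitrary $f$, of any degree $m$, over any field.

We show that in the nonstandard case, $f$ has two zeros whose ratio has degree
at most $2m\exp(2\sqrt{\log 2m\,\log n})$ over the prime field. If all ratios
have large order, for instance if $n$ is prime, then $K$ itself lies in a field
of degree $(\log n)^{O(\log m)}$. In positive characteristic this is best
possible up to the exponent.

As a consequence we describe all nonstandard sequences for almost all $n$. Given
the characteristic and $\eta>0$, there is an $A$ such that for all but a
proportion $\eta$ of the orders $n$, every such sequence is an interlacing of at
most $m^A$ geometric progressions. Conversely, an interlacing of $n_0$
progressions satisfies a recurrence of order at most $n_0^2$. The same
description holds for the permutations that map one cyclic code into another.
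\end{abstract}

\section{Introduction}\label{Sint}
Brison and Nogueira \cite{bn1,bnc,bn2,bnc2} asked in which ways a finite
multiplicative subgroup $K$ of a field can be listed by a linear recurrence. If
one period of a sequence with characteristic polynomial $f$ contains each element
of $K$ exactly once, then $K$ is called an {\em $f$-subgroup\/}. The obvious
sequences of this kind are geometric progressions. If there is another one, then
the $f$-subgroup is {\em nonstandard\/}.

For $f$ irreducible over a finite field, the question has been settled. Hollmann
\cite{hol} showed that the listings then correspond to the automorphisms of an
irreducible cyclic code. Using the subgroups of $\PGL(2,q)$ and a result of
Brison and Nogueira, he proved that in degree two there are only two kinds of
examples. Those of {\em type I\/} have $f(x)=x^m-c$, and those of {\em type II\/}
are obtained from a primitive element of a subfield by lifting and extension.
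Feng, Hollmann, Li and Xiang \cite{fhlx} handled all degrees by means of the
classification of finite simple groups, and then showed that in each
characteristic the nonstandard orders have density zero \cite{fhlx2}.

The original question does not require $f$ to be irreducible. For reducible $f$
the listings no longer form a group, so these methods are not available, and much
less is known. Constructions and basic facts are given in \cite{bnc2,hz}. When
$K=\GF(q)^*$ and $f$ is quadratic and split, the problem is that of permutation
binomials, for which see \cite{mz,fan,ni}. We are not aware of an earlier
structure theorem in positive characteristic for reducible $f$ of arbitrary
degree. Our aim is to prove one.

Let $n=|K|$ and $m=\deg f$. By the {\em absolute degree\/} of an element we mean
its degree over the prime field. In an example of type I, the ratios of the zeros
of $f$ are $m$th roots of unity. In an example of type II, they lie in a subfield
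with at most $n+1$ elements. So in both cases these ratios have very small
absolute degree. Our first result, Theorem~\ref{Tratio}, shows that some such
ratio always exists: for every nonstandard $f$-subgroup, in every characteristic,
$f$ has two distinct zeros in $K$ whose ratio has absolute degree at most
\[ 2m\exp\bigl(2\sqrt{\log 2m\,\log n}\bigr). \]
Our second result, Theorem~\ref{Tlog}, assumes that all ratios of distinct zeros
of $f$ in $K$ have order at least $n/g$. It states that then $K$ lies in a field
of absolute degree at most
\[ 2g^4\,(2\log_2 n)^{2\log_2 10m}. \]
The groups $\GF(q)^*$ show that a power of $\log n$ is needed here. For prime $n$
we have $g=1$. So for fixed $m$ and fixed characteristic, only $(\log x)^{O(1)}$
primes $n\leq x$ are the order of a nonstandard $f$-subgroup, whatever $f$ and its
field of coefficients may be.

These bounds lead to a classification. Type I examples are {\em interlacings\/}
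of geometric progressions, and the interlacings that list $K$ are easily written
down. We show in Theorem~\ref{Tmain} and Corollary~\ref{Cmain} that for almost all
$n$ there is nothing else, and that the number of progressions needed is
polynomial in $m$. This is an analogue for finite fields of P\'olya's theorem
\cite{pol} on recurring sequences with values in a finitely generated group. In
characteristic zero, a qualitative statement of this kind also follows from known
results on linear equations in roots of unity \cite{ev}, so our main concern is
positive characteristic.

To explain the method, write the sequence as a polynomial $P$ modulo $x^n-1$ with
at most $m$ terms. Then $P^n=1$, and in characteristic $p$ every power $P^{p^i}$
has the same number of terms as $P$. This observation is old. It underlies the
multiplier theorems of Schur and Hall, the bounds on the order of Gauss periods in
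\cite{gs}, and the primality test in \cite{aks}. It turns each additive relation
between powers of $p$ modulo $n$ into an identity between products of sparse
polynomials. We choose the relation at random, and show that some term of the
identity cannot cancel. For the second bound we select the length of the relation
by comparing moments of Gauss periods at dyadic scales, a device familiar from
\cite{bgk}. Both bounds have elementary proofs. Only the statement for almost all
$n$ uses a deep result, namely an estimate of Bourgain \cite{bou}.

We do not obtain a classification for every $n$. Our bounds give no information
when $K$ generates a field of small absolute degree, for instance a prime field.
That case contains the theory of permutation polynomials. The bounds also require
$m$ to be small compared with the absolute degree, as happens when $m$ is fixed
and the field of coefficients varies. So they do not replace \cite{fhlx} for
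irreducible $f$.

In Section~\ref{Spre} we fix the notation and give two examples. The link with
cyclic codes is made in Section~\ref{Scode}, and interlacings are discussed in
Section~\ref{Sint2}. The two bounds are proved in Sections~\ref{Spow}
and~\ref{Slog}. Section~\ref{Sclass} contains the classification.

\section{Preliminaries}\label{Spre}
Throughout, $\bF$ is an algebraically closed field of characteristic $p\geq0$,
with prime field $\bF_0$. We fix an integer $n\geq2$ not divisible by $p$, the
group $K$ of $n$th roots of unity in $\bF$, and a generator $\xi$ of $K$. Every
nontrivial finite subgroup of $\bF^*$ is of this form. We write $\deg(\alpha)$ for
the absolute degree of $\alpha$, and put $r=\deg(\xi)$. The letter $\ell$ denotes
a prime.

Let $H$ be the subgroup of $\bZ_n^*$ generated by $p$ if $p>0$, and let
$H=\bZ_n^*$ if $p=0$. The Galois group of $\bF_0(\xi)$ over $\bF_0$ consists of
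the maps $\sigma_h:\xi\mapsto\xi^h$ with $h\in H$. So $|H|=r$, and $\deg(\xi^b)$
is the size of the orbit $Hb$ in $\bZ_n$.

A {\em $K$-sequence\/} is a sequence $u=\{u_k\}_{k\in\bZ}$ with $u_k\in K$ and
$u_{k+n}=u_k$ for all $k$. It is a {\em presentation\/} of $K$ if
$u_0,\ldots,u_{n-1}$ are distinct. An {\em $f$-sequence\/} is a sequence that
satisfies the recurrence with characteristic polynomial $f$. Thus $K$ is a
nonstandard $f$-subgroup precisely when some $f$-sequence is a presentation of $K$
and is not geometric. We recall the following standard facts.

\begin{teor}\label{Tfour}
For every $K$-sequence $u$ there is a unique element
\begin{equation}\label{EP}
P=c_1x^{a_1}+\cdots+c_mx^{a_m}
\end{equation}
of $\bF[x]/(x^n-1)$, with distinct $a_j\in\bZ_n$ and nonzero $c_j$, such that
$u_k=P(\xi^k)$ for all $k$. We have $P^n=1$, and the $c_j$ lie in $\bF_0(\xi)$.
The sequence $u$ is an $f$-sequence if and only if $f(\xi^{a_j})=0$ for all $j$.
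It is geometric if and only if $m=1$.
\end{teor}
\begin{proof}
Evaluation on $K$ identifies $\bF[x]/(x^n-1)$ with the algebra of functions on
$K$, and the coefficient of $x^a$ in $P$ is $n^{-1}\sum_{k=0}^{n-1}u_k\xi^{-ak}$.
Applying the recurrence to $u$ multiplies each $c_j$ by $f(\xi^{a_j})$. All claims
follow.
\end{proof}

We call $m$ the {\em complexity\/} of $u$, and the elements $\alpha_j=\xi^{a_j}$
its {\em zeros\/}. So the complexity of an $f$-sequence is at most $\deg f$, and
its zeros are zeros of $f$. If $m\geq2$, then we define
\[ \Delta(u)=\min_{i\neq j}\deg(\alpha_i/\alpha_j),\qquad
g(u)=\max_{i\neq j}\frac{n}{\ord(\alpha_i/\alpha_j)}
=\max_{i\neq j}\gcd(a_i-a_j,n). \]
All our bounds hold for arbitrary $K$-sequences, and not only for presentations.

\begin{example}\label{E1}
Let $n=n_0n_1$. Choose representatives $u_0,\ldots,u_{n_0-1}$ for the cosets in
$K$ of the subgroup of order $n_1$, and a generator $\beta$ of that subgroup. The
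recurrence $u_{k+n_0}=\beta u_k$ then produces a presentation of $K$, which in
general is not geometric. The type I examples of \cite{hol} are of this form.
\end{example}

\begin{example}\label{E2}
If $K=\GF(q)^*$, then every permutation polynomial of $\GF(q)$ that fixes $0$
gives a presentation. For instance, let $p$ be odd, let $n=p^t-1$ with $t\geq2$,
and let $c\in K$ not be a $(p-1)$th power. Then $u_k=\xi^{pk}-c\xi^k$ is a
presentation of complexity two, with $g(u)=p-1$ and $r=\log_p(n+1)$. If $\omega$
has order $n'$ prime to $n$, then $\omega^ku_k$ is a presentation of the group of
order $nn'$, with the same ratio of zeros. This is the analogue of extension in
\cite{hol}. It shows that in general we can bound the degree of a ratio, but not
that of $K$.
\end{example}

\section{Embeddings of cyclic codes}\label{Scode}
We regard a cyclic code $C$ of length $n$ over a subfield of $\bF$ as a
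shift-invariant space of functions on $\bZ_n$. Its span over $\bF$ has a basis of
sequences $\{\alpha^k\}$, where $\alpha$ runs through a subset $Z(C)$ of $K$ of
size $\dim C$. We call $C$ {\em nondegenerate\/} if $Z(C)$ generates $K$. A
permutation $\pi$ of $\bZ_n$ {\em embeds\/} $C$ in a cyclic code $C'$ over the same
field if $c\circ\pi\in C'$ for all $c\in C$. Automorphisms and equivalences are
special cases. The next theorem extends the correspondence in
\cite[Section 3]{hol} to reducible polynomials.

\begin{teor}\label{Tcode}
A permutation $\pi$ embeds $C$ in $C'$ if and only if, for each $\alpha\in Z(C)$,
all zeros of the $K$-sequence $\{\alpha^{\pi(k)}\}$ lie in $Z(C')$. In particular,
$K$ is a nonstandard $f$-subgroup if and only if a non-affine permutation embeds
the code spanned by $\{\xi^k\}$ in the code of all $f$-sequences over $\bF$ with
period $n$.
\end{teor}
\begin{proof}
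An inclusion between codes is not affected by extension of scalars, so it can be
tested on the basis above. For the second claim, note that the presentations of
$K$ are the sequences $\{\xi^{\pi(k)}\}$, and that such a sequence is geometric
precisely when $\pi$ is affine.
\end{proof}

\section{Interlacing}\label{Sint2}
Let $n=n_0n_1$. A $K$-sequence $u$ is an {\em interlacing with modulus $n_0$\/} if
there are elements $\beta_j$ such that
\begin{equation}\label{Einter}
u_{j+n_0k}=u_j\beta_j^k\qquad(0\leq j<n_0,\ k\in\bZ).
\end{equation}
Necessarily $\beta_j^{n_1}=1$. The corresponding polynomials $P$ are known as
cyclotomic mappings, see \cite{wl}. They are easy to analyse.

\begin{teor}\label{Tinter}
Let $u$ be given by (\ref{Einter}).\\
(i) The sequence $u$ is a presentation of $K$ if and only if every $\beta_j$ has
order $n_1$ and $u_0,\ldots,u_{n_0-1}$ lie in distinct cosets of the subgroup of
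order $n_1$.\\
(ii) An element $\alpha\in K$ is a zero of $u$ if and only if
$\sum u_j\alpha^{-j}\neq0$, where the sum is over those $j$ with
$\beta_j=\alpha^{n_0}$. In particular, the complexity of $u$ is at most $n_0^2$.
\end{teor}
\begin{proof}
Part (i) is clear. For (ii), we have
\[ \sum_{k=0}^{n-1}u_k\alpha^{-k}
=\sum_{j=0}^{n_0-1}u_j\alpha^{-j}\sum_{k=0}^{n_1-1}(\beta_j\alpha^{-n_0})^k. \]
The inner sum equals $n_1$ if $\beta_j=\alpha^{n_0}$, and vanishes otherwise.
\end{proof}

So once we know that all presentations of complexity at most $m$ are interlacings
with a given modulus, we can list them. The following theorem shows that a bound
on $\Delta$ is enough for this.

\begin{teor}\label{Tred}
Suppose that $\Delta(v)\leq B$ for every non-geometric $K$-sequence $v$ of
complexity at most $m$. Let $n=n_0n_1$, and suppose that the primitive $\ell$th
roots of unity have absolute degree greater than $B$ for every prime $\ell\mid n_1$.
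Then every $K$-sequence of complexity at most $m$ is an interlacing with modulus
$n_0$.
\end{teor}
\begin{proof}
Let $u$ be such a sequence, fix $j$, and put $v_k=u_{j+n_0k}$. Then $v$ is a
$K$-sequence whose zeros are among the $n_0$th powers of the zeros of $u$. So $v$
has complexity at most $m$, and its zeros are $n_1$th roots of unity. If $v$ is
not geometric, then some ratio $\gamma\neq1$ of its zeros has $\deg(\gamma)\leq B$.
A power of $\gamma$ has prime order $\ell\mid n_1$ and degree at most $B$, a
contradiction.
\end{proof}

\section{Powers of a sequence}\label{Spow}
{\bf In this section and the next, $u$ is a $K$-sequence of complexity $m\geq2$,
with polynomial $P$ as in (\ref{EP}).} We write $\Delta=\Delta(u)$. Since $P^n=1$,
the power $P^k$ is defined for $k\in\bZ_n$. Its set of exponents is denoted by
$\supp(P^k)$.

For a tuple $\bh=(h_1,\ldots,h_s)\in H^s$ and a word $\tau\in\{1,\ldots,m\}^s$, put
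\[ z(\tau,\bh)=a_{\tau(1)}h_1+\cdots+a_{\tau(s)}h_s\in\bZ_n. \]
We say that $\tau$ is {\em isolated\/} for $\bh$ if $z(\tau',\bh)\neq z(\tau,\bh)$
for all words $\tau'\neq\tau$.

\begin{lem}\label{Lpow}
Let $\bh\in H^s$ and $k=h_1+\cdots+h_s$.\\
(i) Every element of $\supp(P^k)$ has the form $z(\tau,\bh)$. In particular,
$|\supp(P^k)|\leq m^s$.\\
(ii) If $\tau$ is isolated for $\bh$, then $z(\tau,\bh)\in\supp(P^k)$.
\end{lem}
\begin{proof}
Let $h\in H$ and $\omega\in K$. Since $P(\omega)\in K$, we have
\[ P(\omega)^h=\sigma_h(P(\omega))=\sum_j\sigma_h(c_j)\,\omega^{a_jh}. \]
Hence $P^h=\sum_j\sigma_h(c_j)x^{a_jh}$, and therefore
\begin{equation}\label{Eexp}
P^k=\sum_\tau\Bigl(\prod_{i=1}^s\sigma_{h_i}(c_{\tau(i)})\Bigr)x^{z(\tau,\bh)}.
\end{equation}
All the products in brackets are nonzero, and both claims follow.
\end{proof}

The point is that the left side of (\ref{Eexp}) depends only on the sum of the
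$h_i$, whereas the right side reveals the individual $h_i$. To exploit this, let
$\tau_i$ be the word with $2$ in position $i$ and $1$ elsewhere. Let $sH$ be the
set of sums of $s$ elements of $H$, and for $k\in sH$ put
\[ S_k=\{h\in H\mid a_1k+(a_2-a_1)h\in\supp(P^k)\}. \]

\begin{lem}\label{Liso}
(i) If $\bh$ is chosen uniformly from $H^s$, then a given word fails to be isolated
with probability less than $m^s/\Delta$.\\
(ii) We have $|S_k|\leq rm^s/\Delta$ for all $k\in sH$.\\
(iii) If $\tau_i$ is isolated for $\bh$ and $k=h_1+\cdots+h_s$, then $h_i\in S_k$.
\end{lem}
\begin{proof}
Let $b$ be a difference of two distinct exponents of $P$. If $h$ is uniform on $H$,
then $bh$ is uniform on an orbit of size at least $\Delta$. So it takes each value
with probability at most $1/\Delta$.

For (i), let $\tau'\neq\tau$, say $\tau'(i)\neq\tau(i)$. Once the other entries of
$\bh$ are fixed, the equation $z(\tau',\bh)=z(\tau,\bh)$ prescribes
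$(a_{\tau(i)}-a_{\tau'(i)})h_i$. So it holds with probability at most $1/\Delta$,
and there are $m^s-1$ choices for $\tau'$. Part (ii) follows in the same way from
Lemma~\ref{Lpow}(i). Part (iii) follows from Lemma~\ref{Lpow}(ii), since
$z(\tau_i,\bh)=a_1k+(a_2-a_1)h_i$.
\end{proof}

We can now prove our first bound.

\begin{teor}\label{Tratio}
For every integer $s\geq1$, we have $\Delta\leq(2m)^sn^{1/s}$. In particular,
\[ \Delta\leq2m\exp\bigl(2\sqrt{\log 2m\,\log n}\bigr). \]
\end{teor}
\begin{proof}
We may assume that $\Delta>(2m)^s$, so that $\Delta>2sm^s$. By
Lemma~\ref{Liso}(i), the words $\tau_1,\ldots,\tau_s$ are all isolated for at least
half of the tuples in $H^s$. If such a tuple has sum $k$, then all its entries lie
in $S_k$. Hence
\[ \frac{r^s}2\leq\sum_{k\in sH}|S_k|^s\leq n\Bigl(\frac{rm^s}\Delta\Bigr)^s, \]
so that $\Delta\leq m^s(2n)^{1/s}\leq(2m)^sn^{1/s}$. For the last claim, take
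$s=\lceil\sqrt{\log n/\log2m}\,\rceil$.
\end{proof}

If sums of elements of $H$ are well distributed, then the dependence on $n$ can be
removed. For $y\in\bZ_n$, let
\[ \rho(y)=\Bigl|\frac1r\sum_{h\in H}\exp(2\pi i\,hy/n)\Bigr| \]
be the absolute value of the normalised Gauss period.

\begin{teor}\label{Tflat}
Let $s\geq2$, and put $\kappa=\sum_{y\in\bZ_n}\rho(y)^{s-1}$. Then
$\Delta\leq(1+\kappa)m^s$.
\end{teor}
\begin{proof}
Let $\bh$ be uniform on $H^s$, and put $Y=h_2+\cdots+h_s$. By Fourier inversion,
$Y$ takes each value with probability at most $\kappa/n$. Applying
Lemma~\ref{Liso} to the word $\tau_1$, we find that
\[ 1-\frac{m^s}\Delta\leq\Pr(h_1\in S_{h_1+Y})
=\sum_{k\in sH}\sum_{h\in S_k}\frac1r\Pr(Y=k-h)\leq\frac{\kappa m^s}\Delta. \qedhere \]
\end{proof}

\section{The case of ratios of large order}\label{Slog}
We now compare two expansions (\ref{Eexp}) of the same power, using a word in
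which half of the letters are changed instead of one. This gives a much stronger
bound when $g=g(u)$ is small.

\begin{teor}\label{Tlog}
For every integer $j\geq1$, we have
\begin{equation}\label{Elog}
r\leq g^4\,(10m)^{2j}\,n^{2^{-j}}.
\end{equation}
In particular, $r\leq2g^4(2\log_2n)^{2\log_210m}$.
\end{teor}
\begin{proof}
We write $\Av$ for the average over variables in $\bZ_n$, and put $Q=10m$. For
$t\geq1$ let
\[ \nu(t)=\bigl(\Av_y\rho(y)^t\bigr)^{1/t}. \]
This is a nondecreasing function of $t$. We have $\nu(2)=r^{-1/2}$ by Parseval's
identity, and $\nu(t)\geq n^{-1/t}$ because $\rho(0)=1$. Suppose that (\ref{Elog})
fails. We derive a contradiction in four steps.

\medskip\noindent
(1) {\em The length of the relation.\/} For $1\leq i\leq j+1$, define
\[ \Psi(i)=\nu(2^i)\,Q^{-i}\,g^{2^{2-i}}. \]
By our assumption,
\[ \Psi(1)=r^{-1/2}Q^{-1}g^2<Q^{-j-1}n^{-2^{-j-1}}\leq\Psi(j+1). \]
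So $\Psi$ attains its maximum at some $J\geq2$. Put $s=2^{J-1}$, an even number.
For $1\leq i<J$, the inequality $\Psi(i)\leq\Psi(J)$ gives
\[ \frac{\nu(2^i)}{\nu(2s)}\leq Q^{i-J}g^{2^{2-J}-2^{2-i}}\leq Q^{i-J}g^{-2^{1-i}}. \]
Given an integer $t$ with $2\leq t\leq s$, define $i(t)$ by
$2^{i(t)-1}<t\leq2^{i(t)}$, so that $1\leq i(t)<J$. Since
$\nu(t)\leq\nu(2^{i(t)})$, we obtain
\begin{equation}\label{Escale}
g\Bigl(\frac{\nu(t)}{\nu(2s)}\Bigr)^t\leq Q^{-(J-i(t))t}\qquad(2\leq t\leq s).
\end{equation}

\medskip\noindent
(2) {\em A random relation.\/} Choose $\bh$ and $\bh'$ independently and uniformly
from $H^s$, and let $E$ be the event that they have the same sum. Then
$\Pr(E)=\nu(2s)^{2s}$. For $b_i,b_i'\in\bZ_n$, Fourier inversion on $\bZ_n^2$ gives
\begin{equation}\label{Efour}
\Pr\Bigl(E\mbox{ and }\sum_ib_ih_i=\sum_ib_i'h_i'\Bigr)
\leq\Av_{y,w}\prod_{i=1}^s\rho(y+b_iw)\,\rho(y+b_i'w).
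\end{equation}
If $b$ is a difference of two distinct exponents of $P$, then the map
$(y,w)\mapsto(y,y+bw)$ is at most $g$-to-one. Hence for all $t_1,t_2\geq1$,
\begin{equation}\label{Epair}
\Av_{y,w}\rho(y)^{t_1}\rho(y+bw)^{t_2}\leq g\,\nu(t_1)^{t_1}\nu(t_2)^{t_2}.
\end{equation}
Fix a word $\tau$ with $s/2$ letters $1$ and $s/2$ letters $2$.

\medskip\noindent
(3) {\em Coincidences within one expansion.\/} Let $\tau'$ differ from $\tau$ in a
set $I$ of $t\geq1$ positions. The equation $z(\tau',\bh)=z(\tau,\bh)$ reads
$\sum_{i\in I}b_ih_i=0$, where $b_i=a_{\tau(i)}-a_{\tau'(i)}\neq0$. It is impossible
if $t=1$, since $h_i$ is a unit. For $t\geq2$, we apply (\ref{Efour}) with all other
coefficients zero, then the inequality of the arithmetic and geometric means, and
then (\ref{Epair}). The probability that both $E$ and this equation hold is at most
\[ \frac1t\sum_{i\in I}\Av_{y,w}\rho(y)^{2s-t}\rho(y+b_iw)^t
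\leq g\,\nu(2s)^{2s-t}\nu(t)^t. \]
So, given $E$, the equation has probability at most $Q^{-(J-i(t))t}$ by
(\ref{Escale}). The number of such words $\tau'$ is at most
\[ \binom stm^t\leq\Bigl(\frac{esm}t\Bigr)^t\leq\bigl(e\,m\,2^{J-i(t)}\bigr)^t. \]
Since $J-i(t)\geq1$, the conditional probability that $\tau$ is not isolated for
$\bh$ is at most
\[ \sum_{t\geq2}\Bigl(\frac{2em}Q\Bigr)^t=\sum_{t\geq2}\Bigl(\frac e5\Bigr)^t<\frac23. \]

\medskip\noindent
(4) {\em Coincidences between the two expansions.\/} Let $\tau'$ be any word. By
(\ref{Efour}) and the Cauchy--Schwarz inequality, the probability that $E$ holds and
$z(\tau,\bh)=z(\tau',\bh')$ is at most
\[ \Bigl(\Av_{y,w}\rho(y+a_1w)^s\rho(y+a_2w)^s\Bigr)^{1/2}
\Bigl(\Av_{y,w}\prod_{i=1}^s\rho(y+a_{\tau'(i)}w)^2\Bigr)^{1/2}. \]
After replacing $y$ by $y-a_1w$, we see from (\ref{Epair}) that the first factor is
at most $g^{1/2}\nu(s)^s$. By the inequality of the means, the second factor is at
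most $\nu(2s)^s$. So the conditional probability given $E$ is at most
$g(\nu(s)/\nu(2s))^s$, which is at most $Q^{-s}$ by (\ref{Escale}). Summing over all
$m^s$ words $\tau'$ gives at most $10^{-s}\leq1/100$.

\medskip
By (3) and (4), there are tuples $\bh$ and $\bh'$ with the same sum $k$ such that
$\tau$ is isolated for $\bh$, and $z(\tau,\bh)\neq z(\tau',\bh')$ for all $\tau'$. By
Lemma~\ref{Lpow}(ii), the exponent $z(\tau,\bh)$ lies in $\supp(P^k)$. By
Lemma~\ref{Lpow}(i) applied to $\bh'$, it does not. This proves (\ref{Elog}).

The last claim is trivial for $n=2$. For $n\geq3$, take
$j=\lceil\log_2\log_2n\rceil$, so that $n^{2^{-j}}\leq2$ and $2^j\leq2\log_2n$.
\end{proof}

\begin{rem}
In characteristic $p>0$ we always have $r\geq\log_p(n+1)$. Example~\ref{E2} shows
that for odd $p$ equality occurs infinitely often with $m=2$ and $g=p-1$. So
Theorem~\ref{Tlog} is best possible up to the exponent of $\log n$. We do not know
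whether $r=O(\log n)$ for fixed $m$ and $g$.
\end{rem}

If $n$ is prime, then $g=1$ and $\Delta=r$. This has the following consequence.

\begin{cor}\label{Cprime}
Let $p>0$ and $x\geq2$.\\
(i) At most $4(2\log_2x)^{4\log_210m}\log_2p$ primes $n\leq x$ are the order of a
nonstandard $f$-subgroup in characteristic $p$ with $\deg f\leq m$.\\
(ii) At most $256\,x^{9/10}\log_2p$ primes $n\leq x$ are the order of a nonstandard
$f$-subgroup in characteristic $p$ with $\deg f\leq n^{1/20}$.
\end{cor}
\begin{proof}
A prime modulo which $p$ has order at most $R$ divides $\prod_{t\leq R}(p^t-1)$.
Hence there are at most $R^2\log_2p$ such primes. Now use Theorem~\ref{Tlog} for
(i), and Theorem~\ref{Tratio} with $s=4$ for (ii).
\end{proof}

When $n$ is prime and $r$ is as large as possible, the exact threshold follows from
a classical theorem of R\'edei and Megyesi \cite{red}. It states that the graph of a
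non-affine function $\bZ_n\to\bZ_n$ determines at least $(n+3)/2$ slopes. Equality
holds for $k\mapsto k^{(n+1)/2}$ when $n\geq5$, see \cite{ls}.

\begin{teor}
Let $n\geq5$ be prime, and let $r=n-1$. Then every non-geometric $K$-sequence has
complexity at least $(n+3)/2$. If $n\equiv1\bmod4$, then this bound is attained by a
presentation of $K$.
\end{teor}
\begin{proof}
Write $u_k=\xi^{\pi(k)}$. Fix $a\in\bZ_n$, and let $N_y$ be the number of $k$ with
$\pi(k)-ak=y$. Then $\xi^a$ fails to be a zero of $u$ precisely when
$\sum_yN_y\xi^y=0$. Since $r=n-1$, this means that all $N_y$ are equal in $\bF_0$. As
$\sum_yN_y=n$, their common value in $\bF_0$ is then $1$. So all $N_y$ are positive,
and hence equal to $1$. Therefore $\xi^a$ is a zero of $u$ if and only if $a$ is a
slope determined by $\pi$. Finally, $k\mapsto k^{(n+1)/2}$ is a permutation if
$n\equiv1\bmod4$.
\end{proof}

\section{The classification}\label{Sclass}
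To deal with almost all $n$, we need two known results. We write $\lambda$ for
Carmichael's function.

\begin{teor}[\cite{bou}]\label{Tbou}
For every $\varepsilon>0$ there are $\delta>0$ and $d_0$ with the following property.
If $d\geq d_0$, if $G$ is a subgroup of $\bZ_d^*$ with $|G|\geq d^\varepsilon$, and if
$a\in\bZ_d^*$, then
\[ \Bigl|\sum_{h\in G}\exp(2\pi i\,ah/d)\Bigr|\leq d^{-\delta}|G|. \]
\end{teor}

\begin{teor}[\cite{fps}]\label{Tfps}
For all sufficiently large $x$ and all $\Theta\geq(\log\log x)^3$, the number of
$d\leq x$ with $\lambda(d)\leq d\exp(-\Theta)$ is at most
$x\exp(-0.69(\Theta\log\Theta)^{1/3})$.
\end{teor}

For $p>0$, let $\ord_d(p)$ be the order of $p$ modulo $d$. Let $\cE_p$ be the set of
all $d$ prime to $p$ with $\ord_d(p)<d^{1/12}$. The proof of the next lemma follows a
standard argument, compare \cite{kp}.

\begin{lem}\label{Lsum}
The sum $\sum_{d\in\cE_p}1/d$ converges.
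\end{lem}
\begin{proof}
Call a prime $\ell\neq p$ {\em weak\/} if $\ord_\ell(p)<\ell^{1/3}$. As in the proof of
Corollary~\ref{Cprime}, there are at most $x^{2/3}\log_2p$ weak primes up to $x$. Write
$d=d_1d_2$, where $d_2$ is the product of the primes that are not weak and divide $d$
exactly once. An Euler product shows that the sum of $d_1^{-3/4}$ over all possible
$d_1$ converges. So the terms with $d_2\leq d_1$ contribute at most
$\sum(1+\log d_1)/d_1<\infty$.

Now let $d\in\cE_p$ with $d_2>d_1$. Then $\ord_{d_2}(p)<d_2^{1/6}$. Since
$\lambda(d_2)$ divides
\[ \ord_{d_2}(p)\prod_{\ell\mid d_2}\frac{\ell-1}{\ord_\ell(p)}, \]
we have $\lambda(d_2)\leq d_2^{5/6}$. Theorem~\ref{Tfps} with $\Theta=(\log x)/12$ shows
that only $O(x/\log^2x)$ integers $d_2\leq x$ have this property. So $\sum1/d_2$
converges, and so does $\sum1/(d_1d_2)$.
\end{proof}

The {\em $y$-smooth part\/} of $n$ is its largest divisor without prime factors greater
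than $y$. We can now state our main theorem.

\begin{teor}\label{Tmain}
There is an absolute constant $C$ such that the following holds for all $m\geq2$. In
each of the cases below, every $K$-sequence of complexity at most $m$ is an interlacing
with modulus $n_0$.\\
(i) Both $p$ and $n$ are arbitrary, and $n_0$ is the largest divisor of $n$ composed of
primes $\ell$ for which the primitive $\ell$th roots of unity have absolute degree at
most $2m\exp(2\sqrt{\log2m\,\log n})$.\\
(ii) We have $p=0$, and $n_0$ is the $(4m^4+1)$-smooth part of $n$.\\
(iii) We have $p>0$ and $D\geq2$, no divisor of $n$ greater than $D$ lies in $\cE_p$, and
$n_0$ is the $(Dm)^C$-smooth part of $n$.
\end{teor}
\begin{proof}
In each case we bound $\Delta$ and apply Theorem~\ref{Tred}. For (i), the bound is
Theorem~\ref{Tratio}.

(ii) If $y$ has additive order $d$, then $\rho(y)=|\mu(d)|/\varphi(d)$ by the formula for
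Ramanujan sums. So in Theorem~\ref{Tflat} with $s=4$, we have
\[ \kappa=\sum_{d\mid n}\frac{\mu(d)^2}{\varphi(d)^2}
<\prod_\ell\Bigl(1+\frac1{(\ell-1)^2}\Bigr)<3. \]
Hence $\Delta\leq4m^4$. A primitive $\ell$th root of unity has degree $\ell-1$, and the
claim follows.

(iii) Take $\delta$ and $d_0$ from Theorem~\ref{Tbou} with $\varepsilon=1/12$. Put
$D_1=\max(D,d_0)$ and $s=1+\lceil3/\delta\rceil$. Let $y$ have additive order $d>D_1$. The
image of $H$ in $\bZ_d^*$ has order $\ord_d(p)\geq d^{1/12}$, so $\rho(y)\leq d^{-\delta}$.
At most $d$ elements have order $d$, and therefore
\[ \kappa\leq\sum_{d\leq D_1}d+\sum_{d>D_1}d^{-2}\leq D_1^2+1. \]
By Theorem~\ref{Tflat}, we have $\Delta\leq B$, where $B=(D_1^2+2)m^s$. Every prime
$\ell\mid n$ with $\ell>B^{12}$ exceeds $D$, and so has
$\ord_\ell(p)\geq\ell^{1/12}>B$. Finally, $B^{12}\leq(Dm)^C$ for an absolute constant $C$,
since $s$ and $d_0$ are absolute and $D,m\geq2$.
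\end{proof}

Together with Theorem~\ref{Tinter}, this lists the presentations of $K$ that satisfy a
given recurrence. In particular, if $n_0=1$, then no polynomial $f$ of degree at most $m$
makes $K$ a nonstandard $f$-subgroup. For most $n$ the modulus is small.

\begin{cor}\label{Cmain}
For every characteristic $p\geq0$ and every $\eta>0$, there is an $A$ with the following
property. Let $m\geq2$ and $x\geq1$. Apart from at most $\eta x$ exceptions, each $n\leq x$
not divisible by $p$ has a divisor $n_0\leq m^A$ for which the following hold.\\
(i) If $\deg f\leq m$, then every $f$-sequence that presents the group of order $n$ is an
interlacing with modulus $n_0$, as described in Theorem~\ref{Tinter}.\\
(ii) If a permutation embeds a nondegenerate cyclic code of length $n$ in a cyclic code of
dimension at most $m$, over any field of characteristic $p$, then it is affine on each
residue class modulo $n_0$.
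\end{cor}
\begin{proof}
If $p>0$, then we use Lemma~\ref{Lsum} to choose $D\geq2$ such that the sum of $1/d$ over
the $d>D$ in $\cE_p$ is at most $\eta/2$. Then Theorem~\ref{Tmain}(iii) applies to all but
$\eta x/2$ of the $n\leq x$. If $p=0$, then Theorem~\ref{Tmain}(ii) applies to all $n$. In
both cases $n_0$ is the $y$-smooth part of $n$, where $\log y=O(\log m)$ with a constant
depending only on $p$ and $\eta$. Now
\[ \sum_{n\leq x}\log n_0\leq x\sum_{\ell\leq y}\frac{\log\ell}{\ell-1}=O(x\log y). \]
So for a suitable $A$, at most $\eta x/2$ of the $n\leq x$ have $n_0>m^A$. This proves (i).

For (ii), let $\pi$ embed the nondegenerate code $C_1$ in a code of dimension at most $m$.
By Theorem~\ref{Tcode}, for each $\alpha\in Z(C_1)$ the sequence $\{\alpha^{\pi(k)}\}$ has
complexity at most $m$. So it is an interlacing with modulus $n_0$, that is,
\[ \alpha^{\pi(k+2n_0)-2\pi(k+n_0)+\pi(k)}=1 \]
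for all $k$. Since $Z(C_1)$ generates $K$, the exponent vanishes modulo $n$.
\end{proof}

\begin{rem}
By Theorem~\ref{Tinter}(ii), an interlacing with modulus $n_0$ has complexity at most
$n_0^2$. So the polynomial bound in Corollary~\ref{Cmain} is of the right shape. For odd
$p$, the exponent $A$ must depend on $\eta$. Indeed, for each $t\geq2$, the extensions in
Example~\ref{E2} occur for a set of orders of positive density. They have complexity two,
and any modulus for them is a multiple of $(p^t-1)/(p-1)$.
\end{rem}

\end{document}
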